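\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\pb}{\overline{p}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{On the $1/d$ expansion for the free energy of a directed polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the low temperature free energy of a lattice directed polymer, and the time constant of oriented first-passage percolation, up to an error $o(d^{-3}(\log d)^{-2})$ as the dimension $d$ tends to infinity. A term of order $d^{-3}(\log d)^{-2}$ is present, so the expansion in powers of $1/d$ proposed by Cook and Derrida exists to third order and no further.
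\end{abstract}

\section{Introduction}

Let $e_1,\ldots,e_d$ be the unit vectors of $\zz^d$, and let $\mathcal S$ be either $\{\pm e_1,\ldots,\pm e_d\}$ (the \emph{symmetric} model) or $\{e_1,\ldots,e_d\}$ (the \emph{oriented} model). Write $m=|\mathcal S|$, and put $a=2$ in the symmetric model and $a=1$ in the oriented one. Draw a directed edge from each vertex $(t,x)\in\zz\times\zz^d$ to $(t+1,x+y)$ for every $y\in\mathcal S$. Give the edges independent energies $\tau_e>0$ with a common density $f$, not depending on $d$, such that
\begin{equation}\label{ass}
f\mbox{ is bounded},\qquad f(x)=1+O(x)\mbox{ as }x\downarrow0,\qquad E\tau^2<\infty .
\end{equation}
The standard exponential and uniform laws are examples.

The partition function and the free energy at inverse temperature $\beta>0$ are
\[
Z_n(\beta)=\sum_\ga\exp\Big\{-\beta\sum_{e\in\ga}\tau_e\Big\},\qquad
F(\beta)=-\lim_{n\to\infty}\frac1{\beta n}E\log Z_n(\beta),
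\]
where $\ga$ runs over the $m^n$ directed paths of length $n$ from the origin. The ground state energy is $F(\infty)=\lim n^{-1}E\min_\ga\sum_{e\in\ga}\tau_e$. These limits exist by subadditivity, and
\begin{equation}\label{zero}
0\le F(\infty)-F(\beta)\le\beta^{-1}\log m .
\end{equation}
If the lattice is replaced by the $m$-ary tree, the model can be solved \cite{DS,BPP}. Set
\begin{equation}\label{tree}
u=\max_{t>0}\Big[-\frac1t\log\big(mEe^{-t\tau}\big)\Big]
\end{equation}
and let $\theta$ be the maximiser; we shall see that $\theta=em+O(1)$. On the tree, the free energy equals $u$ throughout the low temperature phase $\beta\ge\theta$.

Cook and Derrida \cite{CD1,CD2} proposed a method for expanding $F$ about its value on the tree in powers of $1/d$. It rests on an exchange of limits, and it has remained open whether $F$ has such an expansion. Parisi and Slanina \cite{PS}, on the basis of a variational calculation, advised caution. Our purpose is to settle the question. We prove that for $1<b\le\infty$, as $d\to\infty$,
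\begin{equation}\label{main}
F(b\theta)=u+\frac{aJ(b)}{\theta^3}+\frac{2\pi^2+o(1)}{\theta\,(d\log d)^2},
\end{equation}
where
\begin{equation}\label{J}
J(b)=\int_0^\infty(2+x)\big[1+e^{-x}-(1+e^{-bx})^{1/b}\big]dx,\qquad J(\infty)=3 .
\end{equation}
The second term comes from the smallest loops of the lattice, and is of the kind that the method of \cite{CD1,CD2} is designed to compute. The third is not a power of $1/d$. It is a correction of the type which Brunet and Derrida \cite{BD} found for the speed of a front with a cut-off, and which B\'erard and Gou\'er\'e \cite{BG} established for branching random walks with selection. Here no cut-off is imposed: one is produced by loops whose length is of order $(d\log d)^2$.

In the oriented model, $F(\infty)$ is the time constant of oriented first-passage percolation, whose behaviour in high dimensions was studied by Cox and Durrett \cite{CoxD}. The rigorous asymptotics in the literature for this and related time constants \cite{CoxD,Dhar,Mar,AT} concern, as far as we know, the leading term only.

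Section \ref{sec:tree} describes the approximation by trees, gives a heuristic derivation of \eqref{main} and states the main theorem. The proof occupies Section \ref{sec:proofs}. In Section \ref{sec:exp} we deduce that the $1/d$ expansion breaks down, and in Section \ref{sec:fpp} we record the consequence for first-passage percolation.

\section{Tree approximations}\label{sec:tree}

We start with the change of measure which is standard for branching random walks (see, for example, \cite{Shi}).

Let $\phi(t)=Ee^{-t\tau}$. By \eqref{ass}, $\phi(t)=t^{-1}+O(t^{-2})$ and $-\phi'(t)=t^{-2}+O(t^{-3})$ as $t\to\infty$. The derivative of the function maximised in \eqref{tree} has the sign of $\log(m\phi(t))-t\phi'(t)/\phi(t)$, which decreases strictly from $\log m$ to $-\infty$. Hence the maximiser is unique, and
\[
\theta=em+O(1),\qquad \kappa:=\theta u=-\theta\phi'(\theta)/\phi(\theta)=1+O(1/d).
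\]
For an edge $e$ and a path $\ga$, set
\[
X_e=\theta\tau_e,\qquad V_e=X_e-\kappa,\qquad S(\ga)=\sum_{e\in\ga}V_e .
\]
Then $mEe^{-V}=1$ and $E[Ve^{-V}]=0$. We write $\ga_i$ for the $i$th vertex of $\ga$, and $S_i$ for the sum of $V_e$ over its first $i$ edges.

Define a probability $\hP$ as follows. Choose $\ga$ uniformly among the paths of length $n$ from the origin. Tilt the law of the energy of each edge of $\ga$ by the factor $me^{-V_e}$, and leave the other edges unchanged. For any function $\Phi\ge0$ of a path and the energies,
\begin{equation}\label{spine}
E\sum_\ga\Phi(\ga)=\hE\big[e^{S_n}\Phi(\ga)\big].
\end{equation}
In particular a given path of length $\ell$ satisfies
\begin{equation}\label{first}
P(S\le x)\le m^{-\ell}e^x .
\end{equation}
Under $\hP$ the variables $X_e$ along $\ga$ are independent, with density proportional to $f(x/\theta)e^{-x}$. This density is at most $Ce^{-x}$, and is within $O(1/d)$ of the standard exponential density in total variation. Thus $(S_i)$ is a centred random walk, independent of the steps of $\ga$, whose increments have variance $1+o(1)$ and satisfy
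\begin{equation}\label{mgf}
\hE e^{\lambda V}\le e^{C\lambda^2}\qquad(|\lambda|\le1/2).
\end{equation}

Now let $\beta=b\theta$ with $1<b<\infty$. Write
\[
v=\theta\,(F(\beta)-u),\qquad \cZ_n(y)=\sum_{\ga:\,\ga_n=y}e^{-bS(\ga)},
\]
so that $v=-\lim(bn)^{-1}E\log\sum_y\cZ_n(y)$. For $0<\alpha<1$, cut the paths of length $tn$ into $t$ pieces of length $n$. Jensen's inequality and the subadditivity of $x\mapsto x^\alpha$ give, on letting $t\to\infty$,
\begin{equation}\label{ntree}
\alpha b\,v\ge-\frac1n\log E\sum_y\cZ_n(y)^\alpha .
\end{equation}
Optimised over $\alpha$, this bound is the \emph{$n$-tree approximation} of \cite{CD2}. Comets and Vargas \cite{CV} proved the inequality for site disorder, and showed that it becomes sharp as $n\to\infty$ for bounded or Gaussian energies. The method of Cook and Derrida is to expand in $1/d$ with $n$ fixed, and then to let $n$ grow in each coefficient.

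Let $g=e^{-bS(\ga)}/\cZ_n(\ga_n)$ be the Gibbs probability of $\ga$ given its endpoint. Since $\cZ_n(y)^\alpha=\sum_{\ga_n=y}e^{-\alpha bS(\ga)}g^{1-\alpha}$, we have by \eqref{spine}
\begin{equation}\label{gibbs}
E\sum_y\cZ_n(y)^\alpha=\hE\big[e^{(1-\alpha b)S_n}g^{1-\alpha}\big].
\end{equation}

We can now explain \eqref{main} heuristically. Take $\alpha b=1$ and let $b\to\infty$. Then \eqref{gibbs} becomes the $\hP$-probability that $\ga$ is the best path between its endpoints, and one expects $v$ to be close to the rate of decay of this probability. There are two main ways for $\ga$ to be beaten.

First, two consecutive edges can be replaced in about $a$ ways on average. If their rescaled energies add up to $G$, each replacement is better with probability about $G^2/2\theta^2$. As $\hE G^2\approx6$, this contributes $3a/\theta^2$ to the rate.

Second, a random walk of $\ell\gg d$ steps spreads over about $(\ell/d)^{d/2}$ sites, while about $e^x$ paths have $S\le x$. Set
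\[
L=\tfrac12d\log d .
\]
When $\ell$ is of order $L^2$ the number of sites is about $e^L$. So a stretch of $\ga$ of this length on which $S$ rises by more than $L$ can be bypassed. A walk with no overall drift and no such rises stays in a strip of width $L$, which costs $\pi^2/2L^2$ per step. This effect is invisible when $n$ is fixed and $d\to\infty$.

Our main result says that the two contributions add, at every low temperature.

\begin{thm}\label{thm}
Assume \eqref{ass} and fix $b_0>1$. In both models, as $d\to\infty$,
\[
\theta\,\big(F(b\theta)-u\big)=\frac{aJ(b)}{\theta^2}+\frac{2\pi^2+o(1)}{(d\log d)^2}
\]
uniformly for $b_0\le b\le\infty$, where $J$ is given by \eqref{J}.
\end{thm}

\section{Proofs}\label{sec:proofs}

Throughout, $d$ is large and $b\in[b_0,\infty)$ may depend on $d$ in any way. Constants $c,C>0$ depend only on $f$ and on parameters declared to be fixed, and $\tO(x)$ means $O(x\log^Cd)$. Put
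\begin{gather*}
\eta=aJ(b)/\theta^2,\qquad h(\ell)=\tfrac d2\log(1+2\ell/d),\\
k=\lfloor d^{2.9}\rfloor,\qquad r=\lceil d\sqrt{\log d}\,\rceil,\qquad N=\lceil e^{h(r)/4}\rceil .
\end{gather*}
Note that $0\le J\le3$. The function $h$ is increasing, concave and subadditive, and $\min(\ell,d)/2\le h(\ell)\le\ell$. If $\ell$ is of order $L^2$ then $h(\ell)\sim L$. Also $\log N\sim\frac d{16}\log\log d$, so that $d\ll\log N\ll L$.

Let $p_\ell(x)$ be the $\ell$-step law of the random walk with steps uniform on $\mathcal S$. Let $\pb_\ell=\max_xp_\ell(x)$, and let $\bar x$ be the mean of one step. A \emph{reversal} of a path is a pair of opposite steps whose indices differ by at most three. We write $\nu(\ga)$ for the number of reversals of $\ga$; in the oriented model it is zero. The Euclidean norm is denoted by $|\cdot|$.

\begin{lem}\label{kernel}
\begin{enumerate}
\item For $\ell\ge1$, $\pb_\ell\le e\sqrt\ell\,e^{-h(\ell)}$ and $\pb_\ell\le(\ell/d)^{\ell/2}$.
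\item Let $\ell\ge d^2\log d$ and $x\in\zz^d$, with $|x-\ell\bar x|\le\ell/2d$. Suppose that the sum of the coordinates of $x$ equals $\ell$ (oriented model) or has the parity of $\ell$ (symmetric model). Then
\[
p_\ell(x)\ge\exp\big\{-h(\ell)-Cd\,(1+|x-\ell\bar x|^2/\ell)\big\}.
\]
\item A uniformly chosen path of length at most $k$ has $\nu>d^{1.95}$ with probability at most $e^{-d^{1.9}}$.
\end{enumerate}
\end{lem}
\pf Put $t=\ell/d$ and run the walk for a Poisson number of steps with mean $\ell$. This number equals $\ell$ with probability at least $1/(e\sqrt\ell)$. The coordinates are now independent, each with a characteristic function of modulus $e^{-2t\sin^2(\omega/2)}$. Let $\omega$ be uniform on $[0,2\pi]$ and let $\xi$ be an independent standard exponential variable. By Fourier inversion and Jensen's inequality, each atom of a coordinate is at most
\[
Ee^{-2t\sin^2(\omega/2)}\le Ee^{-2t\xi\sin^2(\omega/2)}=(1+2t)^{-1/2},
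\]
since $2\xi\sin^2(\omega/2)$ is the square of a standard Gaussian. This gives the first bound. For the second, $\pb_\ell\le\ell!/d^\ell$ in the oriented model. In the symmetric model, pairing opposite steps gives $\pb_\ell^{\,2}\le p_{2\ell}(0)\le(2\ell-1)!!\,(2d)^{-\ell}$.

For the second part, in the oriented model $p_\ell(x)$ is at least the product of the Poisson probabilities $e^{-t}t^{x_i}/x_i!$. By Stirling's formula each is at least $ct^{-1/2}e^{-(x_i-t)^2/t}$. In the symmetric model, let $n_i$ be the number of steps along the $i$th axis. By Fourier inversion on $\{0,1\}^d$, the probability that $n_i\equiv x_i$ (mod $2$) for all $i$ is at least $2^{1-d}-e^{-2t}$. The probability that some $n_i$ is outside $[t/2,2t]$ is at most $2de^{-t/8}$. Since $t\ge d\log d$, with probability at least $2^{-d}$ all the $n_i$ have the right parity and lie in this interval. Given such $n_i$ the coordinates are independent, and the $i$th equals $x_i$ with probability at least $ct^{-1/2}e^{-2x_i^2/t}$. In both models the claim follows from $t^{-d/2}\ge e^{-h(\ell)}$.

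For the third part, in the symmetric model $\nu$ is a sum of three binomial variables, each with mean at most $d^{1.9}$, and Chernoff's bound applies.
\epf

The next lemma is a form of Mogul'skii's small deviation estimate \cite{Mog}.

\begin{lem}\label{tube}
Let $n\le d^3$, $W$ and $\sigma$ depend on $d$, with $W\to\infty$, $n/W^2\to\infty$, $\sigma W\to0$ and $\sigma\sqrt n=O(\log d)$. Let $\mathcal T(n,W,\sigma)$ be the event that
\[
|S_i-\sigma i|\le W/2\quad\mbox{and}\quad S_j-S_i\le\tfrac13\sqrt{j-i}\,\log^2d\qquad(0\le i\le j\le n).
\]
Then $\hP(\mathcal T(n,W,\sigma))\ge\exp\{-(1+o(1))\pi^2n/2W^2\}$.
\end{lem}
\pf Fix $M\ge1$ and cut $[0,n]$ into blocks with lengths between $MW^2$ and $2MW^2$. In each block we require three things: $|S_i-\sigma i|<W/2$ throughout; $|S_i-\sigma i|<W/4$ at the end; and $S_j-S_i\le\frac16\sqrt{j-i}\,\log^2d$ for $i\le j$ in the block. By \eqref{mgf} with $\lambda=1/(2\sqrt{j-i})$, the third requirement fails with probability at most $Cd^6e^{-(\log d)^2/12}=o(1)$.

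A Brownian motion started in $[-\frac14,\frac14]$ stays in $(-\frac12,\frac12)$ up to time $t\ge1$ and ends in $(-\frac14,\frac14)$ with probability at least $c_0e^{-\pi^2t/2}$, for an absolute constant $c_0\in(0,1)$. The invariance principle applies by \eqref{mgf}, and $\sigma W\to0$. So for large $d$, given success in the earlier blocks, a block of length $tW^2$ succeeds with probability at least $\frac12c_0e^{-\pi^2t/2}$. All blocks succeed with probability at least $(c_0/2)^{n/(MW^2)}e^{-\pi^2n/2W^2}$.

In that case $\mathcal T(n,W,\sigma)$ occurs. Indeed, an interval of length $\ell\le W^2$ is covered by two blocks, and over a longer interval $S$ rises by at most $W+|\sigma|\ell\le\sqrt\ell\,(1+|\sigma|\sqrt n)$. As $M$ is arbitrary, the lemma follows.
\epf

We now define the class of paths used in our second moment arguments. Set
\[
R(\ell)=\max\Big\{\min\big(\sqrt\ell\,\log^2d,\ d^{0.8}\big),\ h(\ell)-\tfrac32\log N\Big\}.
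\]
Then $R(\ell+1)\le R(\ell)+\log^2d$, and
\begin{equation}\label{Rlow}
R(\ell)\ge\sqrt\ell\,\log^2d\quad(\ell\le d^{3/2}),\qquad
R(\ell)=h(\ell)-\tfrac32\log N\ge L/3\quad(\ell\ge d^{3/2}).
\end{equation}
A path is \emph{tame} if $\nu\le d^{1.95}$ and, for every $\ell$, each segment of length $\ell$ has $S\le R(\ell)$. A path of length $\ell$ is \emph{light} if $S\le R(\ell)+\log^3d$. A path is \emph{nearly tame} if $\nu\le2d^{1.95}$ and all its segments are light. Let $\rho_\ell$ be the expected number of light paths of length $\ell$ from a given vertex. An \emph{excursion} from $\ga$ is a path of length at least two whose endpoints lie on $\ga$ and whose other vertices do not.

\begin{lem}\label{overlap}
Let $\ga$ be a fixed path from time $0$ to time $n\le k$ with $\nu(\ga)\le2d^{1.95}$. Let $A$ and $A'$ be sets of $N$ vertices at times $0$ and $n$.
\begin{enumerate}
\item For each fixed $\ell_0\ge1$,
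\[
\sum_{\ell=\ell_0}^k\rho_\ell\pb_\ell=\tO(d^{-\ell_0/2}),\qquad\mbox{and}\qquad
\sum_{\ell=0}^k\rho_\ell\min(1,N\pb_\ell)\le e^{2d^{0.8}} .
\]
\item The expected number of light excursions from $\ga$ is at most $d^{0.96}$. The expected number of those of length at least three is at most $d^{1/2}$.
\item Given the energies on $\ga$, the expected number of nearly tame paths of length $n$ which start in $A$, meet $\ga$ and end in $A'$ is at most $e^{2d}$. The same holds if, instead of ending in $A'$, the paths are required to have $S\le d$ on every final segment.
\end{enumerate}
\end{lem}
\pf The sum of $\ell$ of the variables $X_e$ is at most $x$ with probability at most $(Cx/\theta)^\ell/\ell!$. Hence, for $1\le\ell\le\log^6d$, we have $\rho_\ell\le(C\log^3d)^\ell$ and, by Lemma \ref{kernel}, $\rho_\ell\pb_\ell\le(Cd^{-1/2}\log^6d)^\ell$. For every $\ell$, \eqref{first} gives $\rho_\ell\le e^{R(\ell)+\log^3d}$. If $\log^6d<\ell\le k$ then $h(\ell)-R(\ell)\ge\frac14\log^6d$, so $\rho_\ell\pb_\ell\le e^{-\log^5d}$. This proves the first estimate. For the second, either $R(\ell)\le d^{0.8}$, or else $R(\ell)=h(\ell)-\frac32\log N$ and $\rho_\ell N\pb_\ell\le1$.

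The expected number of light excursions from $\ga_i$ to $\ga_{i+\ell}$ is at most $\rho_\ell p_\ell(x)$, where $x$ is the displacement of this segment of $\ga$. If $\ell\le4$ and the segment contains no reversal, then every path with the same endpoints is obtained by reordering its steps, and $p_\ell(x)\le\ell!/m^\ell$. For each $\ell\le4$, at most $3\nu(\ga)$ segments contain a reversal. So the excursions of length two contribute
\[
\tO(kd^{-2}+\nu(\ga)d^{-1})=\tO(d^{0.95}),
\]
and the longer ones contribute
\[
\tO(kd^{-3}+\nu(\ga)d^{-3/2}+kd^{-5/2})=\tO(d^{0.45}).
\]

For the third part, a path which meets $\ga$ is determined by its \emph{entrance} (the segment up to its first vertex on $\ga$), its excursions from $\ga$, and its \emph{exit} (the segment from its last vertex on $\ga$). These pieces share no edges with $\ga$ or with each other, so their energies are independent. By the first part, the expected number of light entrances from $A$ is at most $e^{2d^{0.8}}$, and likewise for light exits to $A'$. By \eqref{first}, the expected number of exits with $S\le d$ is at most $(k+1)e^d$. By the second part, the expected number of families of light excursions occupying disjoint sets of time steps is at most $\exp(d^{0.96})$. Multiplying these bounds gives the result.
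\epf

The next lemma supplies the long bypasses. We call a path of length $j$ \emph{typical} if its displacement $x$ satisfies $|x-j\bar x|^2\le j\sqrt{\log\log d}$. By Markov's inequality, a uniformly chosen path is typical with probability $1-o(1)$.

\begin{lem}\label{detour}
Fix $\ep>0$ and $0<c_1<c_2$. Let $\ga$ be a fixed typical path of length $j\in[c_1L^2,c_2L^2]$. With probability $1-o(1)$, uniformly in $\ga$, there is an excursion from $\ga$ which joins $\ga_0$ to $\ga_j$ and has $S\le(1+\ep)L$.
\end{lem}
\pf We first show that, with probability $1-o(1)$, at least $N$ vertices at time $r$ can be reached from $\ga_0$ by paths which do not meet $\ga$ again and have $S\le r\log^{1/4}d$.

Consider a walker which starts at $\ga_0$ and at each step chooses, by a fair coin, one of the two outgoing edges of least energy. Averaged over the energies, its path is uniformly distributed. So it meets $\ga$ again by time $r$ with probability at most $\sum_{\ell=1}^r\pb_\ell=o(1)$. By \eqref{ass}, the second smallest of $m$ energies has mean $O(1/m)$. Hence the sum of the $X_e$ over the first $r$ steps has mean $O(r)$, and it exceeds $r\log^{1/4}d$ with probability $o(1)$. Let $\mathsf p$ be the law of the position of the walker at time $r$ given the energies, and let $A_0$ be the set of vertices which can be reached as required. By Markov's inequality, $\mathsf p(A_0)\ge1/2$ with probability $1-o(1)$.

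Now take two such walkers, independent given the energies. Averaged over the energies, the times at which they are together form a renewal sequence. Its gap probabilities satisfy $q_1=1/2$ and $q_\ell\le\pb_{\ell-1}$ for $\ell\ge2$, since the walkers move independently while apart. By Lemma \ref{kernel},
\[
\sum_{\ell=1}^rq_\ell e^{h(\ell)/2}\le\tfrac12\sqrt e+o(1)<1 .
\]
As $h$ is subadditive,
\[
e^{h(r)/2}\,E\sum_x\mathsf p(x)^2\le\sum_{i\ge1}\ \sum_{\ell_1+\cdots+\ell_i=r}\ \prod_{t=1}^iq_{\ell_t}e^{h(\ell_t)/2}\le1,
\]
the middle expression being a renewal probability for a defective gap law. Thus $\sum_x\mathsf p(x)^2\le e^{-h(r)/3}$ with probability $1-o(1)$. The Cauchy--Schwarz inequality then gives $|A_0|\ge\frac14e^{h(r)/3}\ge N$.

Choose $A\subset A_0$ with $|A|=N$. Reversing time, choose in the same way a set $A'$ of $N$ vertices at time $j-r$ which are joined to $\ga_j$. Condition on the energies of the first $r$ and last $r$ layers of edges, which determine $A$ and $A'$. Put
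\[
n=j-2r,\qquad H=h(n)-\tfrac32\log N-2d .
\]
Let $Y$ be the number of paths from $A$ to $A'$ which avoid $\ga$, have $\nu\le d^{1.95}$, and whose partial sums satisfy $\mathcal T(n,d,H/n)$. Such a path has $S\le h(n)\sim L$, and $r\log^{1/4}d=o(L)$. So it is enough to prove that $P(Y=0)\to0$.

The paths counted by $Y$ are tame. For segments of length $\ell\le d^{3/2}$ this follows from \eqref{Rlow}. A longer segment has $S\le\ell H/n+d$. This is at most $h(\ell)-\frac32\log N$ at $\ell=d^{3/2}$ and at $\ell=n$, and hence in between by concavity.

The displacement $x$ from any vertex of $A$ to any vertex of $A'$ satisfies
\[
|x-n\bar x|\le\sqrt j\,(\log\log d)^{1/4}+2r .
\]
By the second part of Lemma \ref{kernel}, there are therefore at least $m^nN^{2-o(1)}e^{-h(n)}$ paths from $A$ to $A'$. Those with too many reversals are negligible, by the third part. The number which meet $\ga$ is at most
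\[
m^n(n+1)N\max_{n/2\le\ell\le n}\pb_\ell\le m^nN^{1+o(1)}e^{-h(n)},
\]
because $h(n/2)\ge h(n)-d$; this too is negligible. By the change of measure and Lemma \ref{tube}, each path satisfies $\mathcal T(n,d,H/n)$ with probability at least $m^{-n}\exp\{H-d/2-O(\log^2d)\}$. Hence $EY\ge N^{1/2-o(1)}$.

Disjoint paths are independent, so the third part of Lemma \ref{overlap} gives $EY^2\le(EY)^2+e^{2d}EY$. By Chebyshev's inequality, $P(Y=0)\le e^{2d}/EY\to0$.
\epf

We turn to the smallest loops. A \emph{flip} of $\ga$ at index $i$ is an excursion of length two from $\ga_{i-1}$ to $\ga_{i+1}$. (Flips are used in \cite{MN} to bound the probability that a given path is a geodesic.) The \emph{size} of a flip is the sum of $X_e$ over its two edges, and $G_i$ denotes the same sum for the two edges of $\ga$ which it replaces. Flips at distinct, non-consecutive indices can be performed in any combination. A flip is \emph{active} if its size is at most
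\[
\Lambda=2\log^2d .
\]

The number $a_i$ of flips at $i$ is $0$ if the two steps of $\ga$ are equal, $m-1$ if they are opposite, and $1$ otherwise. Therefore
\begin{equation}\label{ai}
a_i\le m,\qquad\hE a_i=a+O(1/d),\qquad\sum_ia_i\le n+m\nu(\ga)
\end{equation}
for a path of length $n$. Under $\hP$, $a_i$ is independent of $G_i$, and the pairs $(a_i,G_i)$ with $i$ of a given parity are independent and identically distributed.

Distinct flips of $\ga$ have no edge in common. Given $\ga$ and its energies, their sizes are thus independent, with a common density $f_2$ which satisfies
\begin{equation}\label{f2}
f_2(s)=\theta^{-2}s\,(1+\tO(1/d))\qquad(0<s\le\Lambda).
\end{equation}
Each flip is active with probability $\chi=\int_0^\Lambda f_2=\tO(d^{-2})$.

\begin{lem}\label{K}
The functions
\begin{align*}
K_-(t)&=\int_0^\Lambda s\big[1-(1+e^{b(t-s)})^{1/b-1}\big]ds,\\
K_+(t)&=\frac{\Lambda^2}2-\int_{\min(t,\Lambda)}^\Lambda s\,(1+e^{b(t-s)})^{1/b}ds
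\end{align*}
are $\tO(1)$, and $\hE K_\pm(G_i)=J(b)+\tO(1/d)$, uniformly in $t\ge0$ and $b\ge1$.
\end{lem}
\pf Both functions are bounded by $\Lambda^2$ in absolute value. We may therefore replace the law of $G_i$ by $te^{-t}dt$, with an error $\tO(1/d)$. For $t\le\Lambda$,
\[
K_+(t)=\int_0^ts\,ds-\int_t^\Lambda s\big[(1+e^{b(t-s)})^{1/b}-1\big]ds .
\]
After multiplication by $te^{-t}$, these integrands and that of $K_-$ are at most $st\,e^{-\max(s,t)}$. So we may also replace $\Lambda$ by $\infty$. In both cases, exchanging $s$ and $t$ in the region $s<t$ turns the resulting double integral into
\[
\iint_{0<t<s}st\,\big[e^{-s}+e^{-t}-(e^{-bs}+e^{-bt})^{1/b}\big]ds\,dt .
\]
Putting $s=t+x$ and integrating over $t$ gives \eqref{J}.
\epf

We can now prove the lower bound on the free energy.

\begin{lem}\label{lower}
As $d\to\infty$, $\liminf L^2(v-\eta)\ge\pi^2/2$.
\end{lem}
\pf Fix $\ep,\lambda,M>0$ and a power of two $Q$, and let $n=\lfloor ML^2\rfloor$. Take $\alpha b=1-\lambda/L$ in \eqref{ntree} and \eqref{gibbs}. Since $g\le1$ and $\alpha\le1/b$,
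\begin{equation}\label{start}
(1-\lambda/L)\,v\ge-\frac1n\log\hE\big[e^{\lambda S_n/L}g^{1-1/b}\big].
\end{equation}
Call the times $\lfloor qn/Q\rfloor$, $0\le q\le Q$, \emph{grid times}. Let $\mathcal I$ be the set of $i\in\{1,\ldots,n-1\}$ such that neither $i-1$ nor $i+1$ is a grid time. Let $\mathcal G$ be the $\sigma$-field generated by $\ga$ and the energies on $\ga$.

We first use the flips. Call an index $i$ active if $i\in\mathcal I$ and some flip at $i$ is active. In that case let $\zeta_i=e^{b(G_i-s_i)}$, where $s_i$ is the least size of a flip at $i$. The active indices $i$ for which $i-1$ is not active are non-consecutive. Hence $1/g\ge\Pi$, where $\Pi$ is the product of $1+\zeta_i$ over these indices.

Mark each active index $i$ independently with probability $1-(1+\zeta_i)^{1/b-1}$. Let $\mathcal E_i$ be the event that $i$ is marked and $i-1$ is not active, and let $P_i$ be the probability, given $\mathcal G$, that none of $\mathcal E_1,\ldots,\mathcal E_i$ occurs. Then $\hE[\Pi^{1/b-1}\,|\,\mathcal G]=P_{n-1}$. The event $\mathcal E_i$ is disjoint from $\mathcal E_{i-1}$ and conditionally independent of the earlier ones. So, with $P_{-1}=P_0=1$,
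\[
P_i=P_{i-1}-\hP(\mathcal E_i|\mathcal G)P_{i-2}\le\big(1-\hP(\mathcal E_i|\mathcal G)\big)P_{i-1}.
\]
Consider the case that exactly one flip at $i$ is active. By \eqref{f2} and $m\chi=\tO(1/d)$, we get for $i\in\mathcal I$
\[
\hP(\mathcal E_i|\mathcal G)\ge\eta_i:=(1-d^{-1/2})\,a_i\theta^{-2}K_-(G_i).
\]
Thus $\hE[\Pi^{1/b-1}\,|\,\mathcal G]\le e^{-\Sigma}$, where $\Sigma=\sum_{i\in\mathcal I}\eta_i$.

Next we use the long bypasses. Let $U$ be the event that $S_{t'}-S_t\le(1+2\ep)L$ for all grid times $t<t'$. Let $U'$ be the event that some segment of $\ga$ between grid times is not typical, so that $\hP(U')\to0$. Outside $U\cup U'$, choose grid times $t<t'$ with $S_{t'}-S_t>(1+2\ep)L$ and apply Lemma \ref{detour} to the segment between them.

If the excursion of that lemma exists, then $g\le e^{-b\ep L}$. Its existence depends only on edges between times $t$ and $t'$ which touch none of $\ga_{t+1},\ldots,\ga_{t'-1}$. No such edge belongs to $\ga$, or to a flip at an index of $\mathcal I$. So its existence is independent of $\Pi$ given $\mathcal G$, and
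\begin{equation}\label{cond}
\hE[g^{1-1/b}\,|\,\mathcal G]\le e^{-\Sigma}\big(1_{U\cup U'}+o(1)\big)+e^{-(b_0-1)\ep L},
\end{equation}
where the $o(1)$ is deterministic.

By \eqref{ai} and Lemma \ref{K}, $\hE\eta_i=\eta+O(d^{-5/2})$ and $\hE\eta_i^2=\tO(d^{-3})$. As $\eta_i\ge0$, for fixed $p>1$ we have $\hE e^{-2p\eta_i}\le\exp\{-2p\eta+O(d^{-5/2})\}$. Separate the even and odd indices by the Cauchy--Schwarz inequality. Since $nd^{-5/2}\to0$ and $n-|\mathcal I|$ is bounded, we obtain
\[
\hE e^{p(\eta n-\Sigma)}\le1+o(1).
\]
Also $\eta n=O(\log^2d)=o(L)$, and by \eqref{mgf} every moment of $e^{\lambda S_n/L}$ stays bounded as $d\to\infty$. Apply H\"older's inequality with exponents $p$ and $p/(p-1)$ to \eqref{cond}, and use the central limit theorem for $S$ at the grid times. Letting $d\to\infty$, then $p\to\infty$, and then $Q\to\infty$, we find
\begin{equation}\label{BM}
\limsup_{d\to\infty}e^{\eta n}\,\hE\big[e^{\lambda S_n/L}g^{1-1/b}\big]\le
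E\Big[e^{\lambda B_M};\ \sup_{t\le M}(B_t-\underline B_t)\le1+2\ep\Big].
\end{equation}
Here $B$ is a standard Brownian motion and $\underline B$ is its running minimum.

It remains to choose $\lambda$. Let $0<\omega<\pi/(1+2\ep)$. Take $\psi\in(0,\pi/2)$ with $\omega(1+2\ep)+\psi<\pi$, and set $\lambda=\omega\cot\psi$. By It\^o's formula,
\[
\exp\{\lambda\underline B_t+\omega^2t/2\}\,\sin\big(\omega(B_t-\underline B_t)+\psi\big)
\]
is a martingale. The sine is bounded below by a positive constant until $B-\underline B$ exceeds $1+2\ep$. On the event in \eqref{BM} we have $B_M\le\underline B_M+1+2\ep$. By optional stopping, the right side of \eqref{BM} is therefore at most $Ce^{-\omega^2M/2}$, with $C$ independent of $M$.

For large $M$, \eqref{start} now gives $\liminf L^2(v-\eta)\ge\omega^2/2-(\log C)/M$. Let $M\to\infty$, then $\omega\uparrow\pi/(1+2\ep)$, and then $\ep\downarrow0$.
\epf

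For the upper bound we show that any set of $N$ vertices reproduces itself in $k$ steps at the predicted cost. We need two correlation inequalities for finitely many independent real random variables. By Harris' inequality \cite{Har}, conditioning on an increasing event does not increase the mean of a decreasing function. By the van den Berg--Kesten--Reimer inequality \cite{Rei}, in the form given in \cite{AGH}, the probability that two Borel events are forced by the values of disjoint sets of variables is at most the product of their probabilities.

\begin{lem}\label{growth}
Fix $0<\ep<1/2$, and put $W=(1-\ep)L$ and $\delta=\eta+(1+\ep)\pi^2/2W^2$. Let $d$ be large and let $A$ be any set of $N$ vertices at time $0$. With probability at least $1-e^{-d}$, there are at least $N$ vertices $y$ at time $k$ such that
\begin{equation}\label{reach}
\sum_{\ga:\,A\to y}e^{-bS(\ga)}\ge e^{-b\delta k}.
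\end{equation}
\end{lem}
\pf A \emph{witness} for $y$ consists of a tame path $\ga$ from $A$ to $y$, a set $I$ of non-consecutive indices, and an active flip of $\ga$, of size $s_i$, at each $i\in I$. It is required to satisfy $S_k-S_i\le d/2$ for all $0\le i\le k$, and
\[
S_k\le\delta k+\Gamma,\qquad\mbox{where}\quad\Gamma=\frac1b\sum_{i\in I}\log\big(1+e^{b(G_i-s_i)}\big).
\]
Summing over all combinations of these flips shows that \eqref{reach} holds whenever $y$ has a witness. Let $Y$ be the number of vertices which have one. We shall prove that
\begin{equation}\label{two}
\mathrm{Var}\,Y\le Ne^{3d},\qquad EY\ge2N .
\end{equation}
Chebyshev's inequality then gives $P(Y<N)\le e^{3d}/N\le e^{-d}$.

\emph{The variance.} Being a witness depends only on the energies of the edges of $\ga$ and of the chosen flips. By the van den Berg--Kesten--Reimer inequality, the expected number of pairs $(y,y')$ having edge-disjoint witnesses is at most $(EY)^2$.

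Performing one active flip raises $S$ on any segment by at most $\Lambda$, and raises $\nu$ by at most $12$. So each edge of a witness for $y$ lies on a nearly tame path from $A$ to $y$ with $S\le d$ on every final segment. By \eqref{first}, the expected number of such paths from $A$ is at most $Ne^d$. By Lemma \ref{overlap}, the expected number of intersecting ordered pairs of them is at most $Ne^{3d}$. This proves the first half of \eqref{two}.

\emph{Reduction to a count of paths.} Call $\ga$ \emph{good} if, together with \emph{all} its active flips, it forms a witness in which $|I|\le d^{0.96}$ and $s_i>G_i$ for every $i\in I$. In particular a good path has at most one active flip at each index. Let $D(\ga)$ be the number of good paths with the same endpoint as $\ga$. Then $Y\ge\sum_{\ga\ \mathrm{good}}1/D(\ga)$.

One good path cannot make an excursion of length two from another. If it did, each of the two segments would be a flip of the other path, of size at most $R(2)+2\kappa\le\Lambda$. Both flips would be active, and each would have a larger size than the other. Hence, for good $\ga$, we have $D(\ga)\le D'$. Here $D'$ counts the paths from $A$ to $\ga_k$ whose excursions from $\ga$ all have length at least three, and whose entrance and excursions each satisfy $S\le R(\ell)$, where $\ell$ is the length of the piece.

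Fix $\ga$. Condition on its energies, on the set of its active flips and on their energies, and suppose that these data make $\ga$ good. The remaining energies are then conditioned on the increasing event that no other flip is active, and $D'$ is a decreasing function of them. By Harris' inequality we may drop this last conditioning when bounding the mean of $D'$.

An edge of an active flip touches $\ga$, so it can occur only as the last edge of an entrance, or as the first or last edge of an excursion. Deleting such edges leaves a light path, since $V_e\ge-\kappa$ and $R(\ell+2)\le R(\ell)+2\log^2d$. By Lemma \ref{overlap}, the expected number of permitted entrances is at most $2e^{2d^{0.8}}$. The expected number of permitted excursions is at most
\[
d^{1/2}+4|I|\sum_{\ell=1}^k\rho_\ell\pb_\ell\le2d^{1/2}.
\]
The second term covers the excursions with a deleted edge. For these, the endpoints of what remains are determined by an index in $I$, the end at which that flip is used, the remaining length $\ell\ge1$, and whether an edge was deleted at the other end. As in the proof of Lemma \ref{overlap}, the conditional mean of $D'$ is therefore at most $2e^{2d^{0.8}}e^{2\sqrt d}\le e^{3d^{0.8}}$. By Jensen's inequality, translation invariance and \eqref{spine},
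\begin{equation}\label{EY}
EY\ge Ne^{-3d^{0.8}}\,\hE\big[e^{S_k};\ \ga\mbox{ is good}\big].
\end{equation}

\emph{The mean.} Put $k'=k-d^2$. Let $\mathcal T_0$ be the event that the first $d^2$ increments of $S$ satisfy $\mathcal T(d^2,d^{3/4},W/2d^2)$ and the next $k'-d^2$ satisfy $\mathcal T(k'-d^2,W,0)$. By Lemma \ref{tube},
\begin{equation}\label{T0}
\hP(\mathcal T_0)\ge\exp\{-(1+o(1))\pi^2k/2W^2\}\ge e^{-d^{0.9}} .
\end{equation}
Suppose that $\mathcal T_0$ occurs and that $\nu(\ga)\le d^{1.95}$. Suppose also that the active flips are one at each index of a set $I\subset\{1,\ldots,k'-1\}$ of non-consecutive indices, with $|I|\le d^{0.96}$ and $s_i>G_i$. Then $0\le\Gamma\le d^{0.96}$, and none of these data involve the last $d^2$ increments of $S$. We require those increments to satisfy $\mathcal T(d^2,d^{3/4},\sigma)$, where
\[
\sigma=(\delta k+\Gamma-d^{3/4}-S_{k'})/d^2=O(L/d^2).
\]
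By Lemma \ref{tube} this has conditional probability at least $e^{-C\sqrt d}$. It implies
\[
\delta k+\Gamma-\tfrac32d^{3/4}\le S_k\le\delta k+\Gamma .
\]

We check that $\ga$ is then good. All the $S_i$ lie in $[-2d^{3/4},W+2d^{3/4}]$, and $S_k\le2d^{0.96}$, so $S_k-S_i\le d/2$. A segment of length $\ell$ has $S\le\sqrt\ell\log^2d$. By \eqref{Rlow}, this is at most $R(\ell)$ when $\ell\le d^{2-\ep/2}$. A longer segment has
\[
S\le W+4d^{3/4}\le(1-\ep/2)L-\tfrac32\log N\le R(\ell).
\]
So $\ga$ is tame, and hence good.

Integrating over the last increments and then over the flips, we obtain
\begin{equation}\label{good}
\hE\big[e^{S_k};\ \ga\mbox{ is good}\big]\ge e^{\delta k-2d^{3/4}}\,\hE\big[\Psi;\ \mathcal T_0,\ \nu(\ga)\le d^{1.95}\big],
\end{equation}
where, with $I$ running over the sets allowed above,
\[
\Psi=(1-\chi)^{\sum_{i<k}a_i}\sum_I\prod_{i\in I}w_i,\qquad
w_i=\frac{a_i}{1-\chi}\int_{G_i}^\Lambda(1+e^{b(G_i-s)})^{1/b}f_2(s)\,ds .
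\]
On the event in \eqref{good}, \eqref{ai} gives $\sum a_i=O(d^{2.95})$, $w_i=\tO(1/d)$ and $\sum w_i=\tO(d^{0.95})$.

Let $\Xi_j$ be the sum of $\prod_{i\in I}w_i$ over all sets of non-consecutive indices in $\{1,\ldots,j\}$, with no restriction on $|I|$. Then $\Xi_j=\Xi_{j-1}+w_j\Xi_{j-2}$, so $\Xi_j/\Xi_{j-1}\ge1+w_j/(1+w_{j-1})$, where $w_0=0$. It follows that
\[
\log\Xi_{k'-1}\ge\sum_{i<k'}w_i-o(1).
\]
The sets with $|I|>d^{0.96}$ contribute at most $\sum_{j>d^{0.96}}(\sum_iw_i)^j/j!\le\frac12\le\frac12\Xi_{k'-1}$. Using \eqref{f2}, we conclude that
\begin{equation}\label{Psi}
\log\Psi\ge-\theta^{-2}\sum_{i<k'}a_iK_+(G_i)-2\chi\sum_{k'\le i<k}a_i-O(1).
\end{equation}

The variables $a_i$ and $a_iK_+(G_i)$ are $\tO(d)$ and have variance $\tO(d)$. Apply Bernstein's inequality separately to the even and odd indices, using \eqref{ai} and Lemma \ref{K} for the means. Outside an event of $\hP$-probability at most $e^{-d}$,
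\[
\sum_{i<k'}a_iK_+(G_i)\le aJ(b)k+d^{2.8},\qquad\sum_{k'\le i<k}a_i\le d^{2.5},
\]
and then \eqref{Psi} gives $\log\Psi\ge-\eta k-O(d^{0.8})$. By \eqref{T0} and Lemma \ref{kernel}, this exceptional event and the event $\nu(\ga)>d^{1.95}$ have probability $o(\hP(\mathcal T_0))$. Combining \eqref{EY}, \eqref{T0} and \eqref{good},
\[
EY\ge N\exp\big\{(\ep-o(1))\pi^2k/2W^2-O(d^{0.8})\big\}.
\]
Since $k/W^2$ is of order $d^{0.9}/\log^2d$, this exceeds $2N$ for large $d$.
\epf

\noindent\textbf{Proof of Theorem \ref{thm}.} Suppose first that $b<\infty$, and let $\ep$ and $\delta$ be as in Lemma \ref{growth}. By Lemma \ref{kernel}, at least $1/\pb_k\ge2N$ vertices can be reached in $k$ steps from a given one. For $t\ge1$, let $\xi_t$ be the $N$th smallest of the numbers $-b^{-1}\log\cZ_{tk}(y)$, and let $A_t$ consist of $N$ vertices $y$ giving the smallest values.

Condition on the energies up to time $tk$ and apply Lemma \ref{growth} to $A_t$. With probability at least $1-e^{-d}$, we have $\xi_{t+1}\le\xi_t+\delta k$.

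To deal with the remaining case, fix $2N$ paths of length $k$ from one vertex of $A_t$ with distinct endpoints. Let $\Theta$ be the $N$th smallest of the sums of $X_e$ along these paths. We always have $\xi_{t+1}\le\xi_t+\Theta$. Moreover $\Theta$ is at most twice the average of the $2N$ sums, so $(E\Theta^2)^{1/2}\le2k\theta(E\tau^2)^{1/2}=O(d^4)$. By the Cauchy--Schwarz inequality,
\[
E\xi_{t+1}\le E\xi_t+\delta k+O(d^4e^{-d/2}).
\]
As $-b^{-1}\log\sum_y\cZ_{tk}(y)\le\xi_t$, letting $t\to\infty$ gives $v\le\delta+O(d^4e^{-d/2})$. Since $\ep$ is arbitrary, this and Lemma \ref{lower} show that
\[
v=\eta+\frac{\pi^2+o(1)}{2L^2}=\frac{aJ(b)}{\theta^2}+\frac{2\pi^2+o(1)}{(d\log d)^2}.
\]
The sequence $b=b(d)\ge b_0$ was arbitrary, so the error is uniform for $b\in[b_0,\infty)$. The case $b=\infty$ follows by letting $b\to\infty$ with $d$ fixed, using \eqref{zero} and $J(b)\to3$.
\epf

\section{Breakdown of the expansion}\label{sec:exp}

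For exponential energies every term in Theorem \ref{thm} can be made explicit.

\begin{cor}\label{cor}
Let the energies be standard exponential, put $z=1/(em)$ and fix $1<b\le\infty$. Then, as $d\to\infty$,
\[
F(b/z)=z+z^2+\Big(\frac32+aJ(b)\Big)z^3+\frac{(2\pi^2+o(1))\,z}{(d\log d)^2}.
\]
In particular, there is no polynomial $\mathcal P$ and no $\ep>0$ for which $F(b/z)=\mathcal P(1/d)+O(d^{-3-\ep})$.
\end{cor}
\pf Here $\phi(t)=1/(1+t)$, so $u=1/(1+\theta)$, and the relation $m\phi(\theta)e^{\theta u}=1$ reads $ue^{-u}=z$. Hence $u=z+z^2+\frac32z^3+O(z^4)$ and $\theta^{-1}=z+O(z^2)$.

If $b<\infty$ then $b/z=b'\theta$ with $b'=b+O(1/d)$. The function $J$ is Lipschitz on $[1,\infty)$, because $|\partial_b(1+e^{-bx})^{1/b}|\le2(1+x)e^{-x}$. The expansion now follows from Theorem \ref{thm}.

If $\mathcal P$ and $\ep$ existed, subtracting the first three terms would give a polynomial in $1/d$ asymptotic to a non-zero multiple of $d^{-3}(\log d)^{-2}$, which is impossible.
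\epf

By the same argument, for every density satisfying \eqref{ass} and every fixed $b\in(1,\infty]$, the difference $F(b\theta)-u$ between the lattice and the tree has no expansion in powers of $1/d$ beyond third order. The coefficient of the logarithmic term depends neither on the density nor on $b$.

\section{Connection with oriented first-passage percolation}\label{sec:fpp}

In the oriented model, the time coordinate of a vertex reached from the origin is the sum of its spatial coordinates, and may be discarded. The energies are then passage times on the positively oriented edges of $\zz^d$, and $\mu_d=F(\infty)$ is the time constant for passage from the origin to the hyperplanes $x_1+\cdots+x_d=n$. For exponential passage times, Cox and Durrett \cite{CoxD} placed the limit of $d\mu_d$ between $1/e$ and $1/2$ and conjectured that it is $1/e$; see Martinsson \cite{Mar} for first-order results on general Cartesian powers of graphs. Taking $a=1$ and $b=\infty$ in Corollary \ref{cor} gives
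\[
\mu_d=\frac1{ed}+\frac1{(ed)^2}+\frac9{2(ed)^3}+\frac{2\pi^2+o(1)}{e\,d^3(\log d)^2}.
\]
Thus this time constant behaves differently from the critical probability of bond percolation on $\zz^d$, which has an asymptotic expansion in $1/d$ to all orders \cite{HS}.

\end{document}
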